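\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\Sh}{\mathbb S}
\newcommand{\Sc}{\mathcal S}
\newcommand{\fk}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Resolution of the entire wavefront set]{Resolution of the entire wavefront set by a single group representation}
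\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shearlet transform comes from a group representation, but its characterization of the wavefront set misses a hyperplane of directions. The curvelet transform sees all directions, but has no underlying group. We ask whether one group and one wavelet can resolve the entire wavefront set of every tempered distribution on $\R^d$, $d\ge2$.

The answer is yes. We construct an irreducible square-integrable representation of the shearlet group on $L^2(\R^d)$ whose wavelet transform characterizes all regular directed points by rapid coefficient decay. It extends to $\SU(d,1)$, and the extension contains the rotations. Sampling it gives frames that are exactly as sparse as curvelets on compactly supported functions.

This representation does not contain the translations, and we prove that this is unavoidable. If a representation of a second countable locally compact group contains all translations, then no continuous frame of Schwartz functions that is an orbit of it separates singularities at all points and in all directions.
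\end{abstract}
\maketitle

\noindent\textbf{\small Keywords:} {\small wavefront set; square-integrable group representation; shearlets; curvelets; holomorphic discrete series}

\noindent\textbf{\small AMS Subject Classification:} {\small 42C40; 35A18; 22D10; 32A36}

\section{Introduction}

\subsection{The wavefront set and the missing directions}

Let $d\ge2$. We write $B_r\subset\R^d$ for the open ball of radius $r$ about $0$, and $\widehat u(\xi)=(2\pi)^{-d/2}\int u(x)e^{-ix\cdot\xi}\,dx$. For $W\subset S^{d-1}$ let $C(W)=\{t\omega:\omega\in W,\ t>0\}$ and $C(W,r)=C(W)\setminus\overline{B_r}$. A pair $(x,\omega)\in\R^d\times S^{d-1}$ is a \textbf{regular directed point} of $u\in\Sc'(\R^d)$ if $\widehat{\chi u}$ decays rapidly on $C(W)$, for some neighborhood $W$ of $\omega$ and some $\chi\in C_c^\infty$ equal to one near $x$. The remaining pairs form the \textbf{wavefront set} $\WF(u)$.

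Detecting this set by coefficient decay is a standard test for directional transforms. The continuous curvelet transform of Cand\`es and Donoho passes it \cite{CD05}, but its atoms are not an orbit of a group. Shearlets \cite{KL,Gr} have a group structure, and with it inversion formulae and coorbit spaces \cite{DKST}. Fell, F\"uhr and Voigtlaender \cite{FFV} gave criteria for general groups $\R^d\rtimes H$, $H<{\rm GL}(d,\R)$. These were applied to generalized shearlet groups in \cite{ADDDF} and extended to finite smoothness in \cite{FuGh}.

In all the resulting examples, a single wavelet characterizes only the directions with $\omega_1\neq0$. To obtain the entire wavefront set, \cite[Section 6]{FFV} uses either $d$ different shearlet groups, or the similitude group with an infinite sequence of wavelets. This leaves a basic question: \emph{can one group and one wavelet resolve the entire wavefront set?}

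\subsection{Wavelet transforms from group representations}

Let $G$ be a second countable locally compact group with left Haar measure $dg$, and let $\pi$ be a strongly continuous unitary representation of $G$ on $L^2(\R^d)$. If all atoms $\psi_g=\pi(g)\psi$ are Schwartz functions, the \textbf{wavelet transform}
\[
W_\psi u(g)=\ip u{\psi_g}
\]
is defined on $\Sc'$. We call $\psi$ \textbf{admissible} if $W_\psi:L^2(\R^d)\to L^2(G)$ is a nonzero multiple of an isometry. If $W_\psi$ is bounded above and below, $(\psi_g)$ is a \textbf{continuous frame}.

The connected parabolic \textbf{shearlet group} $\Sh$ consists of the affine maps
\[
(y,b,a):x\mapsto y+h_{b,a}x,\qquad h_{b,a}=\begin{pmatrix}a&\sqrt a\,b^T\\0&\sqrt a\,I\end{pmatrix},\qquad y\in\R^d,\ b\in\R^{d-1},\ a>0.
\]
It is a Heisenberg group extended by dilations \cite{Faces}, and so is isomorphic to the Iwasawa subgroup $NA$ of $\SU(d,1)$. We identify the two.

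An abstract group has no distinguished scale parameter. For the negative result we therefore need a notion of resolution that does not refer to one.

\begin{defn}\label{def:sep}
The transform $W_\psi$ \textbf{separates singularities at} $(x,\omega)$ if for every open set $\mathcal N\subset\R^d\times S^{d-1}$ containing $(x,\omega)$ and $(x,-\omega)$ there are a Borel set $K\subset G$ and a neighborhood $\mathcal N'$ of $(x,\omega)$ such that:
\begin{enumerate}[label=(S\arabic*)]
\item if $u\in\Sc'$ and $\WF(u)\cap\mathcal N=\emptyset$, then $W_\psi u\in L^2(K)$;
\item if $u$ has compact support and $\WF(u)\subset\mathcal N'$, then $W_\psi u\in L^2(G\setminus K)$.
\end{enumerate}
\end{defn}

Thus distant singularities do not show in $K$, and nearby ones show only in $K$. The model is the set $U\times K_o$ of \cite{FFV}, which consists of all atoms located near $x$ whose spectrum meets a truncated cone around $\omega$. The definition asks for no rate of decay and does not distinguish $\omega$ from $-\omega$.

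\subsection{Main results}

\begin{thm}\label{thm:A}
Let $\nu>d$ be an integer. There are a unitary representation $\pi=\pi_\nu$ of $\SU(d,1)$ on $L^2(\R^d)$, a smooth open embedding $\iota:\R^d\times S^{d-1}\to\R^d\times\R^{d-1}$, and a space $\Sc_0\subset\Sc$ that is dense in $L^2$, with the following properties for both $G=\Sh$ and $G=\SU(d,1)$.
\begin{enumerate}[label=(\alph*)]
\item $\pi|_G$ is irreducible and preserves $\Sc$, and every nonzero Schwartz function is admissible. The subgroup $\SO(d)\subset\SU(d,1)$ acts by the ordinary rotations.
\item Let $0\ne\psi\in\Sc_0$, $u\in\Sc'$ and $(x,\omega)\in\R^d\times S^{d-1}$ be arbitrary. Then $(x,\omega)$ is a regular directed point of $u$ if and only if $\iota(x,\omega)$ has a neighborhood $\mathcal U$ such that
\[
\forall N\ \exists C_N\ \forall (y,b)\in\mathcal U\ \forall a\in(0,1]:\qquad |W_\psi u(y,b,a)|\le C_Na^N .
\]
\item For every nonzero $\psi\in\Sc$, the transform $W_\psi$ on $G$ separates singularities at every point of $\R^d\times S^{d-1}$.
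\end{enumerate}
\end{thm}

All objects are given by explicit formulae in Section \ref{sec:rep}. The next theorem says that this transform is a curvelet transform with a group structure.

\begin{thm}\label{thm:B}
Let $0<p\le2$, $\nu>2d/\min(p,1)$ and $0\ne\psi\in\Sc$, and let $G$ be $\Sh$ or $\SU(d,1)$. There is a compact unit neighborhood $Q\subset G$ with the following property. If the sets $g_kQ$ cover $G$ with bounded overlap, then $(\pi_\nu(g_k)\psi)_k$ is a frame of $L^2(\R^d)$, and for every curvelet frame $(\gamma_l)$ (Definition \ref{def:curv}) and every $r_0>0$,
\[
\big\|(W_\psi u(g_k))_k\big\|_{\ell^p}\asymp\big\|(\ip u{\gamma_l})_l\big\|_{\ell^p}\qquad(u\in L^2,\ \supp u\subset B_{r_0}).
\]
\end{thm}

For cartoon images in the plane we obtain the curvelet approximation rate $N^{-2}(\log N)^3$; see Corollary \ref{cor:cartoon}.

The representation $\pi_\nu$ does not contain the translations $L_yu=u(\cdot-y)$. No other choice of group can repair this.

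\begin{thm}\label{thm:C}
Let $d\ge2$, let $G$ be any second countable locally compact group, and let $(\pi(g)\psi)_{g\in G}$ be a continuous frame of $L^2(\R^d)$ consisting of Schwartz functions. If $\pi(G)$ contains all translations, then there is a point of $\R^d\times S^{d-1}$ at which $W_\psi$ does not separate singularities.
\end{thm}

Here $G$ need not be connected or a Lie group, $\pi$ may be reducible, and the translations need not form a normal subgroup. In particular, the theorem covers all groups $\R^d\rtimes H$ and the translation complete groups of F\"uhr and Rashidi \cite{FuRa}.

Consider the three properties of group structure, translation covariance, and resolution in all directions. Shearlets have the first two, curvelets the last two, and $\pi_\nu$ the first and the last. With resolution understood as in Definition \ref{def:sep}, no transform has all three.

\subsection{Proof strategy: The space of directed points lies in a sphere}

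The space $\R^d\times S^{d-1}$ is diffeomorphic to the unit sphere of $\C^d$ with its real points removed, a fact familiar from contact topology. The group $\SU(d,1)$ acts on this sphere, and $\Sh$ acts transitively on the complement of one point. We place that point on the real sphere, where it corresponds to no $(x,\omega)$. It remains to find a unitary operator from $L^2(\R^d)$ \emph{onto} a Bergman space of the ball that carries wavefront sets to boundary singularities.

Several ingredients are known. Wavefront sets are described by boundary singularities on tubes in \cite{BdM} and \cite[Section 8.4]{Ho}; those tubes have no transitive automorphism group. The map from Hermite functions to monomials on the ball goes back to Howe \cite{Howe} and Guillemin \cite{Gu}. It is adapted to the global, or Gabor, wavefront set \cite{RW}. To reach the ordinary wavefront set we precede it by a radial frequency warping as in \cite{HV}; a similar quadratic change of variable underlies \cite{Wu}. The sampling argument follows \cite{FG,CGO}, and the almost orthogonality estimate is of the type used in \cite{Sm,CDe}.

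For Theorem \ref{thm:C} we show that separation forces $\Z^d$ to be a lattice in the centralizer of every nonzero translation, in a suitable Lie subquotient of $G$. Poincar\'e recurrence, used as in proofs of the Borel density theorem (cf.\ \cite{Fur}), then leaves two possible structures. In each of them the fine-scale atoms come essentially from a single dilation, and cannot single out every direction.

\subsection{Overview of the paper}

Section \ref{sec:rep} constructs $\pi_\nu$. Section \ref{sec:bd} identifies regular directed points with regular boundary points, and Section \ref{sec:char} completes the proof of Theorem \ref{thm:A}. Section \ref{sec:curv} proves Theorem \ref{thm:B}. Section \ref{sec:nogo} proves Theorem \ref{thm:C} and can be read independently.

\section{The representation}\label{sec:rep}

\subsection{Bergman spaces}

The facts in this subsection are standard; see \cite{Ru,Zhu}. Let $\B\subset\C^d$ be the unit ball, $z\cdot w=\sum z_jw_j$ and $\delta(z)=1-|z|^2$. The measure $d\lambda=\delta^{-d-1}dz$ is invariant under $\SU(d,1)$. For real $\nu>d$, let $A^2_\nu$ be the space of holomorphic functions in $L^2(c_\nu\delta^\nu d\lambda)$, where $c_\nu$ normalizes the mass to one. Its reproducing kernel is $(1-z\cdot\bar w)^{-\nu}$. The functions $\sqrt{(\nu)_{|\alpha|}/\alpha!}\,z^\alpha$ form an orthonormal basis, where $(\nu)_k=\Gamma(\nu+k)/\Gamma(\nu)$.

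Rapidly decreasing coefficients in this basis give the space $A^\infty$ of holomorphic functions smooth on $\overline\B$. Polynomially growing coefficients give its dual $A^{-\infty}$. Put $R=\sum z_j\partial_j$. A family is bounded in $A^{-\infty}$ if and only if $\delta^m|F|$ is uniformly bounded for some $m$, or equivalently, $(1+R)^{-m}F$ is bounded in $A^2_\nu$ for some $m$.

For integer $\nu$, the holomorphic discrete series of $\SU(d,1)$ acts unitarily on $A^2_\nu$, and also on $A^{\pm\infty}$. We write it as $F\mapsto F_g$. With $w=g0$ and a constant $|\epsilon_g|=1$,
\begin{equation}\label{eq:act}
F_g(z)=\epsilon_g\frac{\delta(w)^{\nu/2}}{(1-z\cdot\bar w)^\nu}F(g^{-1}z),\qquad
\delta(g^{-1}z)=\frac{\delta(z)\delta(w)}{|1-z\cdot\bar w|^2}.
\end{equation}
The map $z\mapsto(1-z\cdot\bar w)\,g^{-1}z$ is affine, with coefficients bounded uniformly in $g$. Taking real parts shows that
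\begin{equation}\label{eq:dist}
2|1-z\cdot\bar w|\ge\delta(z)+\delta(w)+|z-w|^2 .
\end{equation}

\subsection{The shearlet subgroup}

Write $z=(z_1,z')$ and $e_1=(1,0,\dots,0)$. The Cayley map
\[
v=\mathcal C(z)=\Big(\frac i2\,\frac{1-z_1^2+z'\cdot z'}{(1-z_1)^2},\ \frac{iz'}{1-z_1}\Big)
\]
is biholomorphic from $\{z_1\neq1\}$ onto its image, and
\begin{equation}\label{eq:cayley}
\frac1{1-z_1}=-iv_1+\frac{1+v'\cdot v'}2,\qquad
\rho(v):=\im v_1-|\im v'|^2=\frac{\delta(z)}{2|1-z_1|^2}.
\end{equation}
It maps $\B$ onto the tube $\{\rho>0\}$. The Heisenberg translations and dilations that make up $NA$ become the maps
\[
g\cdot v=y+h_{b,a}v+i(|b|^2/4,\ b/2),\qquad g=(y,b,a)\in\Sh .
\]
This is our identification of $\Sh$ with $NA$. We have $\rho(g\cdot v)=a\rho(v)$. With $\widetilde F(v)=(1-z_1)^\nu F(z)$, the representation becomes $\widetilde{F_g}(v)=a^{-\nu/2}\widetilde F(g^{-1}\cdot v)$. Moreover,
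\begin{equation}\label{eq:orbit}
\mathcal C(g0)=y+i(a/2+|b|^2/4,\ b/2).
\end{equation}
Thus $(y,b,a)$, with $a\ge0$, are coordinates on $\overline\B\setminus\{e_1\}$, and the boundary is $a=0$. From \eqref{eq:act} and \eqref{eq:cayley} we get, for $g\in\Sh$ and $w=g0$,
\begin{equation}\label{eq:flat}
a=\frac{\delta(w)}{|1-w_1|^2},\qquad
|1-(g^{-1}z)_1|=|1-z_1|\,\frac{\sqrt{a\delta(w)}}{|1-z\cdot\bar w|}\le\frac{4a}{|1-z\cdot\bar w|}.
\end{equation}
For both $G=\Sh$ and $G=\SU(d,1)$, the map $g\mapsto g0$ is proper and carries left Haar measure to a multiple of $\lambda$.

\subsection{Transfer to $\R^d$}

Fix a radial diffeomorphism $\Theta$ of $\R^d$ with $\Theta(\eta)=|\eta|\eta$ for $|\eta|\ge1$. Let $J$ be its Jacobian and put
\[
u^\flat=J^{1/2}\cdot(\widehat u\circ\Theta).
\]
The map $u\mapsto u^\flat$ is unitary on $L^2$, and is an automorphism of $\Sc$ and of $\Sc'$. With the orthonormal Hermite functions $h_\alpha$, define
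\begin{equation}\label{eq:U}
Uu(z)=\sum_\alpha\ip{u^\flat}{h_\alpha}\sqrt{(\nu)_{|\alpha|}/\alpha!}\;(iz)^\alpha .
\end{equation}
Then $U:L^2\to A^2_\nu$ is unitary. By the description of $\Sc$ and $\Sc'$ through Hermite coefficients, $U$ gives isomorphisms $\Sc\to A^\infty$ and $\Sc'\to A^{-\infty}$.

\begin{defn}
We define $\pi_\nu(g)u=U^{-1}\big((Uu)_g\big)$. The space $\Sc_0$ consists of those $\psi\in\Sc$ for which $U\psi$ and all its derivatives vanish at $e_1$. Finally,
\[
\kappa(x,\omega)=\frac{x^*-i\omega}{\sqrt{1+|x^*|^2}},\qquad x^*=x+(x\cdot\omega)\omega,
\]
and $\iota(x,\omega)=(\re v,2\im v')$ with $v=\mathcal C(\kappa(x,\omega))$.
\end{defn}

The map $\kappa$ is a diffeomorphism from $\R^d\times S^{d-1}$ onto $\partial\B\setminus\R^d$. Its range omits $e_1$, and $\iota$ is $\kappa$ written in the coordinates \eqref{eq:orbit}. Hence $\iota$ is an open embedding. The space $U\Sc_0$ contains $P(z)\exp(-\eps(1-z_1)^{-1/2})$ for all polynomials $P$ and all $\eps>0$. Letting $\eps\to0$ shows that $\Sc_0$ is dense in $L^2$.

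We will also use the Bargmann transform
\[
\mathcal Bf(z)=\sum_\alpha\ip f{h_\alpha}\frac{(iz)^\alpha}{\sqrt{\alpha!}}
=\pi^{-d/4}\int e^{-|\eta|^2/2+i\sqrt2z\cdot\eta+z\cdot z/2}f(\eta)\,d\eta .
\]
Call $\sigma$ a \textbf{symbol of order $m$} if $|\sigma^{(j)}(t)|\le C_j(1+t)^{m-j}$ for $t\ge0$ and all $j$. The operator $\sigma(R)$ multiplies homogeneous polynomials of degree $k$ by $\sigma(k)$. Comparing homogeneous parts gives
\begin{equation}\label{eq:Lambda}
U=\sigma_0(R)\Lambda,\qquad \Lambda u(z)=\int_0^\infty\mathcal Bu^\flat(rz)\,e^{-r^2/2}\,dr\quad(z\in\B),
\end{equation}
where $\sigma_0(k)=\sqrt{(\nu)_k}\big/\int_0^\infty r^ke^{-r^2/2}dr$. By the duplication formula,
\[
\sigma_0(k)^2=c\,\frac{\Gamma(k+\nu)}{\Gamma(k+1)}\,\frac{\Gamma(k/2+1)}{\Gamma(k/2+1/2)} .
\]
Stirling's formula shows that $\sigma_0^{\pm1}$ are symbols of order $\pm(\nu/2-1/4)$.

\begin{proof}[Proof of Theorem \ref{thm:A}(a)]
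The functions $1_g$, $g\in G$, are the normalized reproducing kernels, up to phases. If an operator $A$ commutes with $G$, then its Berezin symbol $\ip{A1_g}{1_g}$ is constant, so $A$ is scalar. This proves irreducibility. For $\Psi\in A^\infty$, \eqref{eq:act} gives
\[
|\ip1{\Psi_g}|=|\Psi_g(0)|\le\|\Psi\|_\infty\,\delta(g0)^{\nu/2},
\]
which is square-integrable since $\nu>d$. In an irreducible representation, a nonzero vector $\Psi$ is admissible as soon as $\ip F{\Psi_g}$ is square-integrable for one $F\ne0$ \cite{DM}. Finally, $\Lambda$ and $\sigma_0(R)$ commute with rotations, and hence so does $U$.
\end{proof}

\section{Regular directed points and boundary regularity}\label{sec:bd}

Call $F\in A^{-\infty}$ \textbf{regular on} a set $V\subset\C^d$ if $R^MF$ is bounded on $V\cap\B$ for every $M\ge0$. Call it \textbf{regular at} $\zeta\in\partial\B$ if it is regular on a neighborhood of $\zeta$. For families, \emph{uniformly regular} means that the family is bounded in $A^{-\infty}$ and that the neighborhood and the bounds do not depend on the member. We use the same term for bounded families in $\Sc'$ at a directed point.

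\begin{lem}\label{lem:pair}
\begin{enumerate}[label=(\alph*)]
\item For every symbol $\sigma$, the operator $\sigma(R)$ preserves uniform regularity at $\zeta$.
\item Let $F$ be regular on an open set $V$, and let $V'\Subset V$. If a family of functions $\Phi\in A^\infty$ is uniformly regular on $\B\setminus V'$, then $\ip F\Phi$ is bounded on that family.
\end{enumerate}
\end{lem}

\begin{proof}
On the circles $\theta\mapsto e^{i\theta}z$, the operator $R$ acts on holomorphic functions as $-i\partial_\theta$.

(a) On these circles $\sigma(R)$ is convolution with $\sum_{k\ge0}\sigma(k)e^{ik\theta}$. This distribution is smooth off $\theta=0$, by summation by parts. Split it into a distribution supported in a short arc about $0$ and a smooth function. The first part has finite order, so it preserves uniform regularity at $\zeta$. The second maps bounded subsets of $A^{-\infty}$ to bounded subsets of $A^\infty$.

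(b) Let $D=1-i\partial_\theta$, and choose $\chi\in C_c^\infty(V)$ equal to one near $\overline{V'}$. Write $F=D^mF_1$ with $F_1\in A^2_\nu$. Integration by parts on the circles gives, with inner products in $L^2(c_\nu\delta^\nu d\lambda)$ on the right,
\begin{equation}\label{eq:split}
\ip F\Phi=\ip{\chi F}\Phi+\ip{F_1}{D^m((1-\chi)\Phi)} .
\end{equation}
The second term is bounded by assumption. The first equals $\ip{D^M(\chi F)}{(1+R)^{-M}\Phi}$, which is bounded for large $M$.
\end{proof}

We now compute the kernel of $\Lambda$. Put $Y=-\im z$ and $\beta=1-z\cdot z$, so that $\re\beta=\delta(z)+2|Y|^2$. By \eqref{eq:Lambda}, there are polynomials $P_M$ such that
\begin{equation}\label{eq:kernel}
(1+R)^M\Lambda u(z)=\int_0^\infty\!\!\int P_M(z,r,\eta)\,e^{E}\,u^\flat(\eta)\,d\eta\,dr,
\end{equation}
where
\begin{equation}\label{eq:ReE}
E=-\tfrac12|\eta|^2+i\sqrt2\,rz\cdot\eta-\tfrac12\beta r^2,\qquad
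\re E=-\tfrac12|\eta-\sqrt2\,rY|^2-\tfrac12\delta(z)r^2 .
\end{equation}
Let $\B_\eps=\{z\in\B:|\im z|\ge\eps\}$. On this set we write $z=\sqrt{1-\delta}\,\kappa(x,\omega)$. Then $\omega=Y/|Y|$, and $x$ stays bounded.

\begin{lem}\label{lem:kernel}
For $z\in\B_\eps$ and $u\in\Sc'$,
\[
(1+R)^M\Lambda u(z)=\int e^{-\phi_z(\xi)}b_z(\xi)\widehat u(\xi)\,d\xi+\ip u{r_z},\qquad
\phi_z(\xi)=\frac{|\xi|}2+\frac{(z\cdot\xi)^2}{\beta|\xi|}.
\]
The following hold uniformly in $z\in\B_\eps$. The remainder $r_z$ is bounded in $\Sc$. The amplitude $b_z$ is supported in $\{|\xi|\ge1,\ \omega\cdot\xi\ge0\}$ and satisfies $|\partial^\alpha b_z(\xi)|\lesssim|\xi|^{M-d/4-|\alpha|}$. On its support,
\begin{equation}\label{eq:Rephi}
\re\phi_z(\xi)\gtrsim|\xi|\Big(\delta+\Big|\frac\xi{|\xi|}-\omega\Big|^2\Big).
\end{equation}
On any fixed annulus about $0$, the function $\phi^0_z(\xi)=\phi_z(\xi)+ix\cdot\xi$ satisfies
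\begin{equation}\label{eq:phi0}
|\phi_z^0(\xi)|\lesssim\delta+|\xi-\omega|^2,\qquad|\nabla\phi^0_z(\xi)|\lesssim\delta+|\xi-\omega| .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:ReE}, we have $\re E\le C-c(|\eta|^2+r^2)$ in each of the three regions
\[
\{|\eta|\le2\},\qquad\{r\ge0,\ \omega\cdot\eta\le|\eta|/2\},\qquad\{r\le0,\ \omega\cdot\eta\ge0\}.
\]
These regions contribute kernels that are bounded in $\Sc$. Up to the term $\ip u{r_z}$, we may therefore insert in \eqref{eq:kernel} a smooth cutoff of order zero supported in $\{|\eta|\ge1,\ \omega\cdot\eta\ge0\}$, and then integrate $r$ over all of $\R$. We have
\[
\int_\R e^E\,dr=\sqrt{2\pi/\beta}\;e^{-\mathcal Q_z(\eta)},\qquad\mathcal Q_z(\eta)=\tfrac12|\eta|^2+(z\cdot\eta)^2/\beta .
\]
Applying $(1+R)^M$ multiplies this by a polynomial of degree at most $2M$ in $\eta$. The substitution $\xi=|\eta|\eta$, for which $J=2|\xi|^{d/2}$, gives the stated formula.

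The inequality $|\int_\R e^Edr|\le\int_\R e^{\re E}dr$, applied to $t\eta$ with $t\to\infty$, gives
\[
\re\mathcal Q_z(\eta)\ge\frac{|\eta|^2}2-\frac{(Y\cdot\eta)^2}{\re\beta}
=\frac{|\eta-(\omega\cdot\eta)\omega|^2}2+\frac{\delta\,(\omega\cdot\eta)^2}{2\re\beta}.
\]
This implies \eqref{eq:Rephi}.

At the boundary point $\zeta=\kappa(x,\omega)=t(x^*-i\omega)$ we have $\beta=2t^2(1+ix^*\cdot\omega)$ and $\zeta\cdot\omega=-it(1+ix^*\cdot\omega)$. Hence
\[
\nabla\mathcal Q_\zeta(\omega)=\omega+2(\zeta\cdot\omega)\zeta/\beta=\omega-i\zeta/t=-ix^* .
\]
The derivative of $\eta\mapsto|\eta|\eta$ at $\omega$ is the symmetric map $x\mapsto x^*$, so $\nabla\phi_\zeta(\omega)=-ix$. By homogeneity, $\phi^0_\zeta$ vanishes to second order at $\omega$. Since $|z-\zeta|\le\delta$, \eqref{eq:phi0} follows.
\end{proof}

The real sphere plays the role of spatial infinity.

\begin{lem}\label{lem:real}
For each $r_0$ there is $\eps>0$ such that $\Lambda u$ is uniformly regular on $\B\setminus\B_\eps$ whenever $u$ ranges over a bounded subset of $\Sc'$ with supports in $B_{r_0}$.
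\end{lem}

\begin{proof}
We may assume $|z|\ge1/2$ and $|Y|<\eps\le1/4$, so that $\sqrt2\,|\re z|>1/2$. By \eqref{eq:kernel}, it suffices to show that
\[
\int P_M\,e^{E-iy\cdot\Theta(\eta)}J(\eta)^{1/2}\,d\eta
\]
and its $y$-derivatives decay rapidly as $r\to\infty$, uniformly in $z$ and in $|y|\le r_0+1$. Split the integral smoothly into the parts $|\eta|\ge2\eps r$ and $|\eta|\le4\eps r$. On the first, $\re E\le-c|\eta|^2$. On the second, the phase $\sqrt2\,r\re z\cdot\eta-y\cdot\Theta(\eta)$ has gradient at least $r/4$ if $\eps$ is small and $r$ is large. Its higher derivatives are bounded, as are the derivatives of $e^{\re E}$. Repeated integration by parts finishes the proof.
\end{proof}

\begin{thm}\label{thm:bd}
Let $u\in\Sc'$. Then $(x_0,\omega_0)$ is a regular directed point of $u$ if and only if $Uu$ is regular at $\zeta_0=\kappa(x_0,\omega_0)$. If $u$ has compact support, then $Uu$ is regular at every real point of $\partial\B$.
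\end{thm}

\begin{proof}
The last assertion follows from Lemmas \ref{lem:real} and \ref{lem:pair}(a), and holds uniformly for bounded families with a common compact support.

We prove ``only if'' uniformly for families as well. By Lemma \ref{lem:pair}(a) it suffices to treat $\Lambda u$. Let $\widehat{\chi u}$ decay rapidly on a cone about $\omega_0$, where $\chi=1$ near $x_0$. Let $m$ be a smooth conic cutoff, supported in a narrow subcone and equal to one for large $\xi$ with direction near $\omega_0$. Insert
\[
u=m(D)\chi u+(1-m(D))u+m(D)(1-\chi)u
\]
into Lemma \ref{lem:kernel}, for $z$ close to $\zeta_0$. The remainder $r_z$ gives bounded contributions. The first summand is bounded in $\Sc$. For the second, $e^{-\phi_z}b_z(1-m)$ is bounded in $\Sc$ by \eqref{eq:Rephi}. The third contributes a multiple of $u$ applied to
\[
y\mapsto(1-\chi(y))\int e^{-\phi_z(\xi)-iy\cdot\xi}\,b_z(\xi)m(\xi)\,d\xi .
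\]
If the subcone is narrow enough and $z$ is close enough to $\zeta_0$, then \eqref{eq:phi0} gives $|\nabla\phi_z+iy|\gtrsim1+|y|$ on the supports. Also $\re\phi_z\ge0$. Each integration by parts gains a factor $(1+|y|)^{-1}|\xi|^{-1}$, so this function is bounded in $\Sc$. The neighborhood of $\zeta_0$ does not depend on $M$, which proves the claim.

Conversely, let $Uu$ be regular on an open set $V$, and let $V'\Subset V$ be an open neighborhood of $\zeta_0$. Choose a real cutoff $\chi$ equal to one near $x_0$ and a closed neighborhood $W$ of $\omega_0$ with $\kappa(\supp\chi\times W)\subset V'$. Fix $N$. The family
\[
f_\xi(y)=(1+|\xi|)^N\chi(y)e^{i\xi\cdot y},\qquad\xi\in C(W),
\]
is bounded in $\Sc'$, has a common compact support, and is uniformly regular at each directed point outside $\supp\chi\times W$. By the two statements already proved, $Uf_\xi$ is uniformly regular at each point of $\partial\B\setminus V'$. By compactness it is uniformly regular on $\B\setminus V'$. Lemma \ref{lem:pair}(b) shows that
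\[
\ip{Uu}{Uf_\xi}=(2\pi)^{d/2}(1+|\xi|)^N\widehat{\chi u}(\xi)
\]
is bounded on $C(W)$.
\end{proof}

\section{Wavelet characterization of all regular directed points}\label{sec:char}

Throughout this section $F=Uu$ and $\Psi=U\psi$, so that $W_\psi u(g)=\ip F{\Psi_g}$.

\begin{lem}\label{lem:atoms}
Let $\psi\in\Sc$, and let $V''\Subset V'\subset\C^d$ be open.
\begin{enumerate}[label=(\alph*)]
\item For each $F\in A^{-\infty}$ there is $m$ with $|\ip F{\Psi_g}|\lesssim\delta(g0)^{-m}$.
\item For $g0\in V''$, each derivative of $\Psi_g$ is $O(\delta(g0)^{\nu/2})$ on $\B\setminus V'$.
\item If $\psi\in\Sc_0$ and $N\in\mathbb N$, then the family $\{a^{-N}\Psi_g:g=(y,b,a)\in\Sh,\ g0\in V''\}$ is uniformly regular on $\B\setminus V'$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:act} and \eqref{eq:dist}, each derivative of $\Psi_g$ is bounded on $\B$ by a power of $\delta(g0)^{-1}$. This gives (a). In the situation of (b), $|1-z\cdot\overline{g0}|$ is bounded below. Hence the derivatives of $g^{-1}z$ are bounded, and (b) follows.

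For (c), note that $|z-e_1|^2\le2|1-z_1|$. So each derivative of $\Psi$ is $O(|1-z_1|^N)$. Together with \eqref{eq:flat}, this improves the bound in (b) by a factor $a^N$. It also gives $|\Psi_g(z)|\lesssim a^N\delta(z)^{-\nu-N}$ on all of $\B$, so the family is bounded in $A^{-\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(b)]
Let $\zeta=\kappa(x,\omega)$. Since $\zeta\ne e_1$, we have $a\asymp\delta(g0)$ for $g0$ near $\zeta$. In view of \eqref{eq:orbit} and Lemma \ref{lem:atoms}(a), the decay condition says that $\zeta$ has a neighborhood $V$ such that
\begin{equation}\label{eq:decay}
|\ip F{\Psi_g}|\le C_N\,\delta(g0)^N\qquad(g\in\Sh,\ g0\in V,\ N\in\mathbb N).
\end{equation}
By Theorem \ref{thm:bd}, we must show that this is equivalent to regularity of $F$ at $\zeta$. Regularity implies \eqref{eq:decay} by Lemmas \ref{lem:atoms}(c) and \ref{lem:pair}(b).

Now assume \eqref{eq:decay}. We change to the wavelet $\Phi=(1-z_1)^M$. By \eqref{eq:cayley}, $\widetilde\Phi$ is a nonzero multiple of $\partial_{v_1}^M\widetilde 1$. The operator $\partial_{v_1}$ generates a unitary group, so it is skew-symmetric. Hence, for all $H\in A^{-\infty}$,
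\begin{equation}\label{eq:deriv}
\ip H{\Phi_g}=c\,a^{s}\,(\partial_{v_1}^M\widetilde H)(\mathcal C(g0)),\qquad s=M+\nu/2,\quad c\neq0 .
\end{equation}
Take $H=\Psi$. Its vanishing at $e_1$ and the first formula in \eqref{eq:flat} give $|\ip\Psi{\Phi_g}|\lesssim\delta(g0)^s$ on all of $\Sh$. With $z=g0$ and $w=g'0$, it follows that
\[
|\ip{\Psi_{g'}}{\Phi_g}|\lesssim\frac{\delta(z)^s\delta(w)^s}{|1-z\cdot\bar w|^{2s}} .
\]
After normalizing $\Psi$, admissibility gives
\begin{equation}\label{eq:repro}
\ip F{\Phi_g}=\int_\Sh\ip F{\Psi_{g'}}\ip{\Psi_{g'}}{\Phi_g}\,dg'
\end{equation}
for $F\in A^2_\nu$. Lemma \ref{lem:atoms}(a) holds uniformly for the Taylor polynomials of our $F\in A^{-\infty}$. So \eqref{eq:repro} extends to it by dominated convergence once $s>m+d$.

Let $z$ lie in a fixed neighborhood $V'\Subset V$ of $\zeta$ with $e_1\notin\overline{V'}$. For $w\notin V$, the integrand in \eqref{eq:repro} is $O(\delta(z)^s\delta(w)^{s-m})$. For $w\in V$, it is $O(\delta(z)^s\delta(w)^{N-s})$ by \eqref{eq:dist} and \eqref{eq:decay}. Taking $N>s+d$ gives $|\ip F{\Phi_g}|\lesssim\delta(z)^s$. By \eqref{eq:deriv}, $\partial_{v_1}^M\widetilde F$ is bounded on $\mathcal C(V'\cap\B)$ for every large $M$.

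Cauchy's estimates now give $\partial_{v_1}^M\partial^\alpha\widetilde F=O(\rho^{-|\alpha|})$ on a smaller neighborhood, which does not depend on $M$ or $\alpha$. Take $M>|\alpha|$ and integrate $M$ times along the segment from $v+it_0e_1$ to $v$, for a small fixed $t_0>0$. Since $\rho(v+ite_1)\ge t$, this shows that $\partial^\alpha\widetilde F$ is bounded on a fixed neighborhood of $\mathcal C(\zeta)$ in the tube. Thus $F$ is regular at $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(c)]
If $F$ is regular at some $\zeta\in\partial\B$, then $\ip F{\Psi_g}$ is square-integrable over the $g$ with $g0$ near $\zeta$. To see this, use \eqref{eq:split} with $\Phi=\Psi_g$. The first term is the wavelet transform of the orthogonal projection of $\chi F$ onto $A^2_\nu$. The second is $O(\delta(g0)^{\nu/2})$ by Lemma \ref{lem:atoms}(b).

Given $(x,\omega)\in\mathcal N$, choose an open ball $V$ about $\kappa(x,\omega)$ with $\overline V\cap\partial\B\subset\kappa(\mathcal N)$. Put $K=\{g\in G:g0\in V\}$ and $\mathcal N'=\kappa^{-1}(V)$. By Theorem \ref{thm:bd}, $F$ is regular at each point of $\overline V\cap\partial\B$ in case (S1), and at each point of $\partial\B\setminus V$ in case (S2). Both sets are compact, so the claims follow.
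\end{proof}

\section{Comparison with curvelets}\label{sec:curv}

\begin{defn}\label{def:curv}
A \textbf{curvelet frame} is a Parseval frame $(\gamma_l)$ of $L^2(\R^d)$ with two kinds of elements. The coarse elements are the translates of one Schwartz function by the points $x_l$ of a lattice; for these we put $a_l=1$. The fine elements have a scale $a_l\in\{1,\frac12,\frac14,\dots\}$, a direction $\omega_l$ and a position $x_l$, and
\[
\widehat{\gamma_l}(\xi)=a_l^{(d+1)/4}e^{-ix_l\cdot\xi}\,w_l(t),\qquad\xi=a_l^{-1}t_1\omega_l+a_l^{-1/2}t',\quad t'\perp\omega_l .
\]
Here the $w_l$ are bounded in $C^\infty$ and supported in $\{c\le|t_1|\le C,\ |t'|\le C\}$. At scale $a$ the directions are $c\sqrt a$-separated. For each direction $\omega$, the positions form a rectangular grid of mesh comparable to $a$ along $\omega$ and to $\sqrt a$ across it.
\end{defn}

This covers the standard constructions \cite{CD04,Sm}. Put
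\[
\mathsf d_l(x,\omega)=|\omega-\omega_l|^2+|x-x_l|^2+|\omega_l\cdot(x-x_l)| .
\]
The set $\{\mathsf d_l\le t\}$ has measure $O(t^d)$. For fixed $(x,\omega)$ and $t\ge1$, at most $O(t^d)$ fine elements of scale $a$ satisfy $\mathsf d_l(x,\omega)\le ta$.

Fix $p$ and $\nu$ as in Theorem \ref{thm:B} and let $q=\min(p,1)$. We use Schur's test in this form: if the $q$-th powers of the entries of a nonnegative matrix have bounded row and column sums, then the matrix and its transpose are bounded on $\ell^p$ and on $\ell^2$.

Cover $\B$ by the unit balls $D_j$ of the Bergman metric centered at a maximal $1$-separated set, and put
\[
\|f\|_{(p)}=\big\|\big(\textstyle\sup_{D_j}|f|\big)_j\big\|_{\ell^p}.
\]
The doubled balls $D_j^*$ have bounded overlap. For holomorphic $F$, real $s$ and $t>0$, the sub-mean value inequality \cite[Chapter 2]{Zhu} gives
\begin{equation}\label{eq:submean}
\sup_{D_j}|\delta^sF|^t\lesssim\int_{D_j^*}|\delta^sF|^t\,d\lambda .
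\end{equation}
In particular, $\|\delta^{\nu/2}F\|_{(2)}\asymp\|F\|_{A^2_\nu}$.

Let $\mathcal K_{s,s'}$ be the integral operator on $(\B,\lambda)$ with kernel $\delta(z)^s\delta(w)^{s'}|1-z\cdot\bar w|^{-s-s'}$. This kernel is comparable to a constant on each $D_i\times D_j$. By \cite[Proposition 1.4.10]{Ru},
\[
\int\delta(w)^{t}|1-z\cdot\bar w|^{-t-t'}d\lambda(w)\lesssim\delta(z)^{-t'}\qquad(t>d,\ t'>0).
\]
So for $s,s'>d/q$ the associated matrix passes Schur's test, and $\mathcal K_{s,s'}$ is bounded for $\|\cdot\|_{(p)}$ and $\|\cdot\|_{(2)}$.

\begin{lem}\label{lem:bergman}
\begin{enumerate}[label=(\alph*)]
\item If $\sigma$ is a symbol of order $m$ and $s,s+m>d/q$, then $\|\delta^{s+m}\sigma(R)F\|_{(p)}\lesssim\|\delta^sF\|_{(p)}$.
\item Let $0\neq\Psi\in A^\infty$. If $Q$ is small enough and $(g_k)$ is as in Theorem \ref{thm:B}, then $(\Psi_{g_k})$ is a frame of $A^2_\nu$, and $\|(\ip F{\Psi_{g_k}})_k\|_{\ell^p}\asymp\|\delta^{\nu/2}F\|_{(p)}$ for $F\in A^2_\nu$.
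\end{enumerate}
\end{lem}

\begin{proof}
(a) For large $L$, the reproducing formula of $A^2_L$ gives
\[
\sigma(R)F(z)=c_L\int k(z\cdot\bar w)F(w)\delta(w)^L\,d\lambda(w),\qquad k(t)=\sum_n\sigma(n)\frac{(L)_n}{n!}t^n .
\]
The coefficients of $k$ form a symbol of order $L+m-1$. By summation by parts, the smooth dyadic block $n\asymp2^j$ is $O(2^{j(L+m)}(1+2^j|1-t|)^{-N})$. Hence $|k(t)|\lesssim|1-t|^{-L-m}$, and the claim follows from the boundedness of $\mathcal K_{s+m,L-s}$.

(b) Let $\mathcal K=\mathcal K_{\nu/2,\nu/2}$ and $f=\delta^{\nu/2}|F|$. By \eqref{eq:act}, $\delta(z)^{\nu/2}|\Psi_g(z)|$ is at most $\|\Psi\|_\infty$ times the kernel of $\mathcal K$ at $(z,g0)$. Therefore $|\ip F{\Psi_g}|\lesssim\|\Psi\|_\infty\,\mathcal Kf(g0)$, and
\begin{equation}\label{eq:anasyn}
\|(\ip F{\Psi_{g_k}})\|_{\ell^p}\lesssim\|f\|_{(p)},\qquad
\Big\|\delta^{\nu/2}\sum c_k\Psi_{g_k}\Big\|_{(p)}\lesssim\|c\|_{\ell^p}.
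\end{equation}
The same holds with $2$ in place of $p$.

Normalize $\Psi$ so that $F=\int_G\ip F{\Psi_g}\Psi_g\,dg$. Partition $G$ into Borel sets $E_k\subset g_kQ$ and put $SF=\sum_k|E_k|\ip F{\Psi_{g_k}}\Psi_{g_k}$. For $g\in E_k$ we have $\Psi_{g_k}=(\Psi_h)_g$ with $h\in Q^{-1}$. The pointwise bounds above thus give
\[
\delta^{\nu/2}|F-SF|\le C\sup_{h\in Q^{-1}}\|\Psi_h-\Psi\|_\infty\;\mathcal K^2f,
\]
with $C$ independent of small $Q$. For small $Q$, the operator $1-S$ therefore has norm at most $1/2$ for both exponents $2$ and $p$. The series $F=\sum_n(1-S)^nSF$ and \eqref{eq:anasyn} give the lower bounds for both exponents.
\end{proof}

Fix $M$ with $s:=M+1/4>d/q$, and put $\mathcal Tu=\delta^s(1+R)^M\Lambda u$. Let $I$ be the set of fine indices with $|x_l|\le r_0+1$.

\begin{lem}\label{lem:ao}
The matrix $(\sup_{D_j}|\mathcal T\gamma_l|)_{j,\,l\in I}$ passes Schur's test.
\end{lem}

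\begin{proof}
By \eqref{eq:submean}, it suffices to prove
\begin{equation}\label{eq:schur}
\sup_{l\in I}\int|\mathcal T\gamma_l|^q\,d\lambda<\infty,\qquad\sup_{z\in\B}\sum_{l\in I}|\mathcal T\gamma_l(z)|^q<\infty .
\end{equation}
Splitting $w_l$ in two and reversing $\omega_l$ in one half, we may assume $t_1>0$ on its support. Write $a=a_l$. There are $O(a^{-d})$ indices of scale $a$ in $I$, so terms of size $O(a^N\delta^s)$ for all $N$ are harmless in \eqref{eq:schur}.

For each $N$, the family $a^{-N}\gamma_l$ is bounded in $\Sc'$. It is the sum of a family supported in $B_{r_0+2}$ and a family bounded in $\Sc$. By Lemma \ref{lem:real}, $\mathcal T\gamma_l=O(a^N\delta^s)$ outside some $\B_\eps$. On $\B_\eps$, the remainder in Lemma \ref{lem:kernel} obeys the same bound.

In the main term we use the variable $t$ of Definition \ref{def:curv}. The term becomes
\[
(\delta/a)^s\int e^{iX\cdot t}\,e^{-\phi_z^0(\xi)}\,a^{M-d/4}b_z(\xi)\,w_l(t)\,dt,
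\]
where $X_1=a^{-1}\omega_l\cdot(x-x_l)$ and $X'$ is $a^{-1/2}$ times the component of $x-x_l$ orthogonal to $\omega_l$. The factor $a^{M-d/4}b_z(\xi)w_l(t)$ is bounded in $C_c^\infty$. Put $A=1+(\delta+|\omega-\omega_l|^2)/a$. By \eqref{eq:Rephi}, $\re\phi^0_z\ge cA-C$ on its support. Moreover,
\[
\phi^0_z(\xi)=a^{-1}t_1\,\phi_z^0(\omega_l+\sqrt a\,t'/t_1),
\]
so \eqref{eq:phi0} shows that each $t$-derivative of this function is $O(A)$. Hence each $t$-derivative of the whole amplitude is $O(A^{-N})$. Integrating by parts against $e^{iX\cdot t}$, we bound the main term by
\[
C_N\Big(\frac\delta a\Big)^s\Big(1+\frac{\delta+\mathsf d_l(x,\omega)}a\Big)^{-N}.
\]
Take $q$-th powers. Summation over the indices of scale $a$, or integration against $a^{-d}\,dx\,d\omega$, gives $O((\delta/a)^{sq}(1+\delta/a)^{d-Nq})$. On $\B_\eps$ we have $d\lambda\asymp\delta^{-d-1}\,d\delta\,dx\,d\omega$. Since $sq>d$, both bounds in \eqref{eq:schur} follow for large $N$.
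\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $c_l=\ip u{\gamma_l}$. By Lemma \ref{lem:bergman}(b), we must show that $\|\delta^{\nu/2}Uu\|_{(p)}\asymp\|c\|_{\ell^p}$. Both sides dominate $\|u\|_2$, since $p\le2$. For $l\notin I$, the support condition gives
\[
|c_l|\le C_N\|u\|_2\,a_l^N(1+|x_l|)^{-N}.
\]
So these coefficients have $\ell^p$ quasi-norm $O(\|u\|_2)$, and each Schwartz seminorm of $\sum_{l\notin I}c_l\gamma_l$ is $O(\|u\|_2)$. It remains to treat $l\in I$.

The symbol $\sigma_0(k)(1+k)^{-M}$ has order $\nu/2-s$. Lemmas \ref{lem:bergman}(a) and \ref{lem:ao} give, for every sequence $c\in\ell^p(I)$,
\begin{equation}\label{eq:syn}
\Big\|\delta^{\nu/2}U\sum_{l\in I}c_l\gamma_l\Big\|_{(p)}\lesssim\Big\|\sum_{l\in I}c_l\mathcal T\gamma_l\Big\|_{(p)}\lesssim\|c\|_{\ell^p}.
\end{equation}
For the converse, comparing the norms of monomials in $A^2_\nu$ and $A^2_{2s}$ gives
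\[
\ip u{\gamma_l}=\int\delta^s\sigma_1(R)Uu\cdot\overline{\mathcal T\gamma_l}\,d\lambda,\qquad
\sigma_1(k)=c_{2s}\frac{\sigma_0(k)}{(1+k)^M}\frac{(2s)_k}{(\nu)_k}.
\]
The symbol $\sigma_1$ has order $s-\nu/2$. The same two lemmas yield
\[
\|(\ip u{\gamma_l})_{l\in I}\|_{\ell^p}\lesssim\|\delta^s\sigma_1(R)Uu\|_{(p)}\lesssim\|\delta^{\nu/2}Uu\|_{(p)}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:cartoon}
Let $d=2$, $\nu\ge7$ and $4/\nu<p<2/3$, and take a frame as in Theorem \ref{thm:B}. Let $u$ be a compactly supported function that is $C^2$ away from a $C^2$ edge, in the sense of \cite{CD04}. Let $u_N$ be reconstructed from the $N$ largest coefficients $W_\psi u(g_k)$ with the canonical dual frame. Then $\|u-u_N\|_2^2\lesssim N^{-2}(\log N)^3$.
\end{cor}

\begin{proof}
By \cite{CD04}, the $n$-th largest curvelet coefficient of $u$ is $O(\epsilon_n)$, where $\epsilon_n=n^{-3/2}(\log n)^{3/2}$. Split $(c_l)_{l\in I}$ into its $n$ largest entries and the rest. The first part is $O(n^{1/p}\epsilon_n)$ in $\ell^p$, and the second is $O(n^{1/2}\epsilon_n)$ in $\ell^2$. By \eqref{eq:syn} and the frame bounds, $(W_\psi u(g_k))$ has a splitting with the same bounds; the indices outside $I$ only add a fixed $\ell^p$ sequence. Hence its $2n$-th largest entry is $O(\epsilon_n)$. Summing the squares gives the claim.
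\end{proof}

\section{Groups that contain the translations}\label{sec:nogo}

We now prove Theorem \ref{thm:C}. Let $G,\pi,\psi$ be as in its statement, with $\|\psi\|_2=1$. Assume for a contradiction that $W_\psi$ separates singularities at every point.

\subsection{Consequences of separation}

\begin{lem}\label{lem:HS}
Let $\mathcal N,\mathcal N'$ be as in Definition \ref{def:sep}. Let $A,B$ be operators that are continuous on $\Sc'$ and bounded on $L^2$. Assume that for all $u\in\Sc'$ we have $\WF(Au)\cap\mathcal N=\emptyset$, and $Bu$ is the sum of a Schwartz function and a compactly supported distribution with wavefront set in $\mathcal N'$. Then
\[
\int_G\|A^*\psi_g\|^2\,\|B^*\psi_g\|^2\,dg<\infty .
\]
\end{lem}

\begin{proof}
Choose a Hilbert space $\mathcal H\subset\Sc'$ for which the inclusion $L^2\subset\mathcal H$ is Hilbert--Schmidt, such as a Hermite--Sobolev space of large negative order. By (S1) and the closed graph theorem, $u\mapsto W_\psi Au$ is bounded from $\mathcal H$ to $L^2(K)$. It is therefore Hilbert--Schmidt on $L^2$, which means $\int_K\|A^*\psi_g\|^2dg<\infty$. In the same way (S2) gives $\int_{G\setminus K}\|B^*\psi_g\|^2dg<\infty$. Both integrands are bounded on $G$, so the claim follows.
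\end{proof}

By the polar decomposition of $W_\psi$, the representation $\pi$ embeds in the regular representation. So its matrix coefficients vanish at infinity, and its kernel is compact. We will use separation only through the conclusion of Lemma \ref{lem:HS}, which passes to the quotient by the kernel. We may therefore assume that $\pi$ is faithful. It is then a homeomorphism onto its image with the strong operator topology. Hence $L_y=\pi(\tau(y))$ for an isomorphism $\tau$ of $\R^d$ onto a closed subgroup $T\subset G$.

Let $x(g)\in\R^d$ be the vector of the smallest medians of the coordinates under the probability density $|\psi_g|^2$. This is a Borel function with $x(\tau(y)g)=x(g)+y$. So $G_\square=\{g:x(g)\in[0,1)^d\}$ is a fundamental domain for $\tau(\Z^d)$, and
\begin{equation}\label{eq:unfold}
\int_Gf\,dg=\int_{G_\square}\int_{\R^d}f(\tau(y)g)\,dy\,dg\qquad(f\ge0).
\end{equation}
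For a Borel set $E=TE$ define the \textbf{volume} $\vol(E)=|E\cap G_\square|$. It does not depend on the fundamental domain, so right translation multiplies it by the modular function. Applying \eqref{eq:unfold} to the indicator of $gQ$, for a compact unit neighborhood $Q$, gives
\begin{equation}\label{eq:vol}
\vol(TgQ)\ge\frac{|Q|}{|\{y:g^{-1}\tau(y)g\in QQ^{-1}\}|}.
\end{equation}
By \eqref{eq:unfold} and Plancherel's theorem, the frame property means that
\begin{equation}\label{eq:cald}
\int_{G_\square}|\widehat{\psi_g}(\xi)|^2\,dg\asymp1\qquad\text{for almost every }\xi .
\end{equation}
In particular $\vol(G)=\infty$. We use the $T$-invariant quantities
\[
\mu_g=|\widehat{\psi_g}(\xi)|^2d\xi,\qquad\theta_\eps(g)=\int_{|x-x(g)|>\eps}|\psi_g(x)|^2\,dx .
\]
Let $G^0$ be the identity component of $G$.

\begin{lem}\label{lem:conc}
Let $\eps>0$, and let $Q\subset G^0$ be compact.
\begin{enumerate}[label=(\alph*)]
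\item For every $\omega$ and every open $W\ni\pm\omega$ there is an open $W'\ni\omega$ with
\[
\int_{G_\square}\mu_g(C(W',1))\,\mu_g(\R^d\setminus C(W))\,dg<\infty .
\]
\item $\int_{G_\square}\theta_\eps\,dg<\infty$.
\item For $g$ outside a set of finite volume, $|x(gq)-x(g)|<\eps$ for all $q\in Q$.
\item For $g$ outside a set of finite volume, $g^{-1}\tau(y)g\notin Q$ for all $|y|\ge\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply Lemma \ref{lem:HS} at $(0,\omega)$ with $A=1-m_1(D)$ and $B=m(D)\chi$. Here $m_1$ is a smooth conic cutoff supported in $C(W)$, equal to one for $|\xi|\ge1$ in directions near $\pm\omega$. The cutoffs $\chi$ at $0$ and $m$ at $\omega$ are sufficiently narrow, with $m=1$ on some $C(W',1)$. Now use \eqref{eq:unfold} and $\int\|\chi L_yf\|^2dy=\|\chi\|^2\|f\|^2$.

(b) Take $A=1-\chi_1$, where $\chi_1\in C_c^\infty(B_{2\eps})$ equals one on $B_\eps$, and $B=\chi m(D)$ with $\supp\chi\subset B_\eps$. Sum over finitely many $m$ that cover all directions, using a common $\chi$. The frequencies $|\xi|\le1$ contribute a finite amount, because $1_{B_1}(D)\chi$ is Hilbert--Schmidt. We obtain
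\[
\int_G\|\chi\psi_g\|^2\,\|(1-\chi_1)\psi_g\|^2\,dg<\infty .
\]
Let $X,X'$ be independent random points with density $|\psi_g|^2$. By \eqref{eq:unfold}, $\Pr(|X-X'|>3\eps)$ is integrable over $G_\square$. The median property gives $\Pr(|X_i-x_i(g)|>t)\le2\Pr(|X_i-X_i'|>t)$. Since $\eps$ is arbitrary, (b) follows.

(c) Let $O=\{q:\|\psi_q-\psi\|<1/10\}$. If $\theta_t(g)<1/100$ and $q\in O$, then $|\psi_{gq}|^2$ has mass less than $1/25$ at distance greater than $t$ from $x(g)$. Hence $|x(gq)-x(g)|\le\sqrt d\,t$.

Since $G^0$ is connected and $Q$ is compact, there is a finite set $\Sigma\subset G^0$ with the following property. Each $q\in Q$ is the end of a chain $e=q_0,\dots,q_n=q$ with $n\le\#\Sigma$, where $q_j\in\Sigma$ and $q_j^{-1}q_{j+1}\in O$ for $j<n$. By (b), the set $\{\theta_t\ge1/100\}\Sigma^{-1}$ has finite volume. Outside it, $|x(gq)-x(g)|\le\#\Sigma\sqrt d\,t$ for all $q\in Q$. Now take $t$ small.

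(d) If $q=g^{-1}\tau(y)g$, then $x(gq)-x(g)=y$. Apply (c).
\end{proof}

\subsection{The structure of the group}

We use two facts about connected locally compact groups \cite{MZ}. First, $G^0$ has arbitrarily small compact normal subgroups with Lie quotient. Second, it has a largest compact normal subgroup $G_c$. This subgroup is normal in $G$, and $G_1=G^0/G_c$ is a connected Lie group without nontrivial compact normal subgroups. We regard $T$ as a closed subgroup of $G_1$, with Lie algebras $\fk t\subset\fk g$. For the Lie theory used below see \cite{Kn}.

\begin{lem}\label{lem:cent}
\begin{enumerate}[label=(\alph*)]
\item The identity component of the centralizer of $T$ in $G_1$ is the direct product of $T$ and a compact group. We write its Lie algebra as $\fk c=\fk t\oplus\fk k$.
\item Let $Y\in\fk g$ be such that $\ad Y$ has real spectrum. If $\Ad(\tau(y))Y=Y$ for one $y\ne0$, then $Y\in\fk c$.
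\item Let $X\in\fk g_\C$ be a joint eigenvector of $\ad\fk t$. If $\ad\re X$ and $\ad\im X$ have real spectrum, then $[\fk t,X]=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be a closed subgroup of $G_1$ that contains $T$ and centralizes some $\tau(y)$ with $y\neq0$. We claim that $\tau(\Z^d)$ is a lattice in $Z$. Take $0\le f\in C_c(G/G_c)$, $f\ne0$, and put $f^Z(g)=\int_Zf(z^{-1}gG_c)\,dz$. This function is bounded. Where it is nonzero, $g^{-1}\tau(y)g$ lies in a fixed compact subset of $G^0$. By Lemma \ref{lem:conc}(d), $f^Z$ is integrable over $G_\square$. If $D$ is a fundamental domain for $\tau(\Z^d)$ in $Z$, unfolding gives $\int_{G_\square}f^Z=|D|\int_Gf$. So $|D|<\infty$, which proves the claim.

(a) If $Z$ is the centralizer of $T$, the group $Z/\tau(\Z^d)$ has finite Haar measure and is thus compact. So $Z^0$ is the product of a vector group and a compact group. Since $T\cong\R^d$ is closed, central and cocompact, it can be taken as the vector factor.

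(b) Let $Z$ be the centralizer of $\tau(y)$. It contains $\exp\R Y$. The map $z\mapsto\Ad(z^{-1})|_{\fk t}$ is continuous on $\tau(\Z^d)\backslash Z$, and turns right translation by $\exp sY$ into composition with $e^{-s\ad Y}$. By Poincar\'e recurrence, its value at almost every point is recurrent for this linear flow. A recurrent vector of a linear flow with real spectrum is fixed. By continuity the value at $z=e$ is fixed, which says $[Y,\fk t]=0$.

(c) Write $[t,X]=\alpha(t)X$. Since $d\ge2$, the real-linear map $\alpha:\fk t\to\C$ has a nontrivial kernel or is onto. In either case $\alpha(t)\in2\pi i\Z$ for some $t\ne0$. Apply (b) to $\re X$ and $\im X$.
\end{proof}

\begin{prop}\label{prop:dich}
One of the following holds.
\begin{enumerate}[label=(\roman*)]
\item There are a semisimple ideal $\fk s\subset\fk g$ without compact factors and an element $X\in\fk s$ with these properties. The $\fk s$-component of each $t\in\fk t$ has Jordan decomposition $t_e+t_n$, with $t_e$ elliptic and $t_n$ nilpotent. The map $t\mapsto t_n$ is linear and injective, and $[X,t]=[X,t_n]=t_n$.
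\item $TG_c$ is a normal subgroup of $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N$ be the nilradical of $G_1$, with Lie algebra $\fk n$. Its maximal compact subgroup is normal in $G_1$, so $N$ is simply connected.

We first show $[\fk t,\fk n]=0$, and may assume $\fk n\neq0$. By Lemma \ref{lem:cent}(c), all weights of $\fk t$ on $\fk n$ vanish. So $\fk t$ acts nilpotently on $\fk n$, and the center of $\fk n$ contains a nonzero element $t+k$ of $\fk c$. Here $t\ne0$, since this element generates a closed noncompact subgroup. On $\fk n$, the map $\ad t=-\ad k$ is both nilpotent and semisimple, hence zero. Lemma \ref{lem:cent}(b) now gives $\fk n\subset\fk c$.

The centralizer $\fk j$ of $\fk n$ is thus an ideal containing $\fk t$. Its radical centralizes its own derived algebra, which lies in $\fk n$. So this radical is a nilpotent ideal of $\fk g$, and therefore equals the center $\fk z(\fk n)$. Hence $\fk j=\fk z(\fk n)\oplus\fk s$, where $\fk s=[\fk j,\fk j]$ is a semisimple ideal of $\fk g$. It has no compact factors, as these would generate a compact normal subgroup.

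If $\fk s=0$, then $\fk t\subset\fk n\subset\fk c$. Since $N$ has no nontrivial compact subgroup, $N=T$. The nilradical is characteristic, so (ii) holds.

Now let $\fk s\ne0$. Decompose the $\fk s$-component of $t\in\fk t$ as $t_e+t_h+t_n$, with elliptic, hyperbolic and nilpotent parts. As $\fk t$ is abelian, all these parts commute with each other and depend linearly on $t$. Suppose that some $t_h\ne0$. An eigenspace of $\ad t_h$ with nonzero eigenvalue is $\fk t$-invariant and consists of nilpotent elements. A joint eigenvector in its complexification contradicts Lemma \ref{lem:cent}(c). So all $t_h$ vanish.

For $t+k\in\fk c$, the semisimple part of $\ad(t+k)$ on $\fk s$ is then $\ad t_e+\ad k$, which has imaginary spectrum. Consequently:
\begin{equation}\label{eq:star}
\text{if $Y\in\fk c\cap\fk s$ and $\ad Y$ has real spectrum, then $Y=t_n$ for some $t\in\fk t$.}
\end{equation}

Choose a Cartan decomposition $\fk s=\fk l\oplus\fk p$ with all $t_e\in\fk l$. Suppose that all $t_n$ vanish. Then $\fk p\neq0$ is $\fk t$-invariant and consists of hyperbolic elements. Lemma \ref{lem:cent}(c) gives a nonzero element of $\fk p\cap\fk c$, contrary to \eqref{eq:star}. So some $t_n$ is nonzero.

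The centralizer $\fk m$ in $\fk s$ of all $t_e$ is reductive and contains all $t_n$. Its maximal subalgebras of nilpotent elements are conjugate \cite[Section 8]{BT}. So it has an Iwasawa decomposition $\fk m=\fk m_c\oplus\fk a\oplus\fk u$ whose nilpotent part $\fk u$ contains all $t_n$. A nonzero central element of $\fk u$ commutes with $\fk t$, so by \eqref{eq:star} it equals $t_n$ for some $t\ne0$. This $t$ centralizes $\fk u$. By Lemma \ref{lem:cent}(b), $\fk u\subset\fk c$, and then \eqref{eq:star} shows that $\fk u=\{t_n:t\in\fk t\}$ is abelian.

The simple restricted root spaces generate $\fk u$, so $\fk u$ is their sum. Choose $X\in\fk a$ on which all simple roots equal one. Then $[X,t]=[X,t_n]=t_n$ for all $t$, and $X\notin\fk c$. By Lemma \ref{lem:cent}(b), $X$ commutes with no $t\ne0$. Hence $t\mapsto t_n$ is injective, and (i) holds.
\end{proof}

\subsection{The first alternative}

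Assume (i). We show that $X$ produces too many fine-scale atoms without a direction. Identify $\fk t$ with $\R^d$.

Choose a compact normal subgroup $G'\subset G_c$ of $G^0$ such that $G^0/G'$ is a Lie group and $P\psi\neq0$, where $P$ projects onto the $G'$-fixed vectors. Since $P$ commutes with $\pi(G^0)$, it is a Fourier multiplier by an indicator function.

The preimage of $\fk s$ in the Lie algebra of $G^0/G'$ is an extension of $\fk s$ by a compact ideal. It is reductive, because a normal torus in a connected group is central. The sum of its noncompact simple ideals is an ideal that maps isomorphically onto $\fk s$. Lift $X$ and the $y_n$ to this ideal. The relations in (i) persist, so
\[
\Ad(\exp sX)\,y=y+(e^s-1)y_n\qquad(y\in\fk t).
\]
Let $g_s\in G^0$ lift $\exp(-sX)$. As $s\to\infty$,
\[
\ip{L_{e^{-s}y}P\psi_{g_s}}{P\psi_{g_s}}\longrightarrow\ip{\pi(\exp y_n)P\psi}{P\psi}.
\]
By L\'evy's continuity theorem, the measures $|\widehat{P\psi_{g_s}}|^2d\xi\le\mu_{g_s}$, rescaled by $e^{-s}$, converge weakly to a nonzero measure $\mu_\infty$. Its Fourier transform vanishes at infinity, because $y\mapsto\exp y_n$ is proper. So $\mu_\infty$ is not carried by a line through $0$.

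Choose the direction $\omega$ of a nonzero point of $\supp\mu_\infty$, and an open $W\ni\pm\omega$ such that $\mu_\infty$ has mass outside $\overline{C(W)}$. Then the integrand in Lemma \ref{lem:conc}(a) is bounded below at $g_s$ for large $s$. Since $\|\mu_{gq}-\mu_g\|\le2\|\psi_q-\psi\|$, it is bounded below on $Tg_sQ$ for a small fixed unit neighborhood $Q$.

On $\fk s$, the element $g_s^{-1}\tau(y)g_s$ acts as $\exp\ad(y_e+e^sy_n)$. It lies in $QQ^{-1}$ only if $|y|\lesssim e^{-s}$. By \eqref{eq:vol}, $\vol(Tg_sQ)\to\infty$. This contradicts Lemma \ref{lem:conc}(a).

\subsection{The second alternative}

Assume (ii). Define the continuous homomorphism $h:G\to{\rm GL}(d,\R)$ by $g\tau(y)g^{-1}\in\tau(h(g)y)G_c$.

\emph{Step 1: There is essentially one dilation.} By Lemma \ref{lem:conc}(d) with $Q=\tau(\overline{B_1})G_c$, and by \eqref{eq:vol},
\begin{equation}\label{eq:h}
\vol\{g:\|h(g)\|\ge r\}<\infty\quad(r>0),\qquad\vol(TgQ)\ge c_Q|\det h(g)|^{-1},
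\end{equation}
the latter for every compact unit neighborhood $Q$. Since $\vol(G)=\infty$, there is $g_0$ such that $h_0=h(g_0)$ has norm less than one.

Let $E=\{g:1\le|\det h(g)|\le|\det h_0|^{-1}\}$. By \eqref{eq:h} and $\|h\|^d\ge|\det h|$, every disjoint family of sets $TgQ$ with $g\in E$ is finite. A maximal such family shows that $E$ is compact modulo $T$. Hence there is a compact set $Q_0$ with
\begin{equation}\label{eq:cover}
G=\bigcup_{n\in\Z}Tg_0^nQ_0,\qquad\vol\Big(\bigcup_{n\le j}Tg_0^nQ_0\Big)<\infty\quad\text{for each }j .
\end{equation}

\emph{Step 2: The compact subgroup.} For an irreducible representation $\varrho$ of $G_c$, let $P_\varrho$ be the projection onto its isotypic subspace. The group $G$ permutes the types $\varrho$ by conjugation, and the connected group $T$ fixes each of them. So $P_\varrho$ is a Fourier multiplier by an indicator function. We claim that every $\varrho$ with $P_\varrho\ne0$ is fixed by some positive power of $g_0$.

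Otherwise the types $\varrho_n=g_0^n\varrho$ are distinct. Then $P_n=P_{\varrho_n}=1_{E_n}(D)$ with essentially disjoint sets $E_n$. Choose $g$ with $P_\varrho\psi_g\ne0$. For small $Q$, the norm $\|P_n\psi_{g'}\|$ is bounded below for $g'\in Tg_0^ngQ$, uniformly in $n$. By \eqref{eq:cald} and \eqref{eq:h}, $|E_n|\to\infty$ as $n\to\infty$. In particular each $E_n$ has a complement of infinite measure.

Let $\chi\in C_c^\infty$, $0\le\chi\le1$, equal one within distance $2$ of $[0,1]^d$, and put
\[
\epsilon_n=\int_{G_\square}\|(1-\chi)P_n\psi_g\|^2\,dg .
\]
We have $P_n\psi_g=\dim\varrho\int_{G_c}\overline{{\rm tr}\,\varrho_n(k)}\,\psi_{kg}\,dk$, and the characters are orthonormal. Bessel's inequality and the invariance of $dk$ under automorphisms give
\[
\sum_n\epsilon_n\le(\dim\varrho)^2\int_{G_\square}\int_{G_c}\|(1-\chi)\psi_{gk}\|^2\,dk\,dg .
\]
By Lemma \ref{lem:conc}(c), the integrand is at most $\theta_1(gk)$ for $g$ outside a set of finite volume. Right translation by $G_c$ preserves volume, so the sum is finite by Lemma \ref{lem:conc}(b). Thus $\epsilon_n\to0$.

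Now consider the $L^2(G_\square)$-valued function $\Phi_n(\xi)=(\widehat{P_n\psi_g}(\xi))_g$. By \eqref{eq:cald}, its norm is almost everywhere bounded, zero off $E_n$, and at least some $c_0>0$ on $E_n$. The functions $\Phi_n'=(2\pi)^{-d/2}\widehat\chi*\Phi_n$ are therefore uniformly Lipschitz, and $\int\|\Phi_n-\Phi_n'\|^2d\xi=\epsilon_n$. For large $n$, the continuous function $\|\Phi'_n\|$ must take values on both sides of $c_0/2$, and so it takes that value. It then lies in $[c_0/4,3c_0/4]$ on a ball of fixed radius. This bounds $\epsilon_n$ from below, a contradiction. The claim is proved.

\emph{Step 3: One dilation cannot single out every direction.} Fix $\omega$, and let $W_j$ be neighborhoods shrinking to $\{\pm\omega\}$. By \eqref{eq:cald}, $\int_{G_\square}\mu_g(C(W',1))\,dg=\infty$ for every nonempty open $W'$. So Lemma \ref{lem:conc}(a) and \eqref{eq:cover} provide $n_j\to\infty$ and $q_j\in Q_0$ with
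\[
\mu_{g_0^{n_j}q_j}(\R^d\setminus C(W_j))\to0 .
\]
Passing to a subsequence, we may replace $q_j$ by a limit $q$. Choose $\varrho$ with $P_\varrho\psi_q\ne0$, and let $\ell$ be its period under $g_0$. We may assume $n_j=\ell k_j+r$ with $r$ fixed. Put $g_1=g_0^\ell$, $h_1=h_0^\ell$ and $f=\pi(g_0^r)P_\varrho\psi_q$. Then $f\ne0$ lies in an isotypic subspace $\mathcal H$ that is invariant under $g_1$. The functions $f_j=\pi(g_1^{k_j})f$ satisfy
\begin{equation}\label{eq:line}
\int_{\R^d\setminus C(W_j)}|\widehat{f_j}|^2\,d\xi\to0 .
\end{equation}

On $\mathcal H$, the operators $\pi(G_c)$ span a full matrix algebra $\mathcal A$, on which the translations act by automorphisms. The generators of this action are commutators with traceless skew-Hermitian elements of $\mathcal A$. These elements commute, since their brackets are central and traceless. Hence $L_y=A_yL'_y$ on $\mathcal H$, where $A$ is a unitary representation of $\R^d$ in $\mathcal A$ and $L'$ is one that commutes with $\mathcal A$.

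The operators $\pi(g_1)^{-1}L'_y\pi(g_1)$ and $L'_{h_1^{-1}y}$ differ by a central element of $\mathcal A$, that is, by a character of $y$. Since $I-h_1^{-1}$ is invertible, we can make them equal by moving a character from $A$ to $L'$. Put $t_j=\|h_1^{-k_j}\|^{-1}$, which tends to zero. Pass to a subsequence with $t_jh_1^{-k_j}\to M$, where $\|M\|=1$. Since $A_{t_jy}\to I$ in norm,
\[
\ip{L_{t_jy}f_j}{f_j}\longrightarrow\ip{L'_{My}f}f .
\]
By L\'evy's theorem and \eqref{eq:line}, the limit is the Fourier transform of a measure carried by $\R\omega$. So it equals $\|f\|^2$ for all $y\perp\omega$. On the other hand, $\ip{L'_yf}f=\ip{L_yf}{A_yf}$ tends to zero as $|y|\to\infty$, by the Riemann--Lebesgue lemma and $\dim\mathcal Af<\infty$. Therefore $\ker M=\omega^\perp$.

The matrix $M$ commutes with $h_0$, so $h_0$ preserves $\omega^\perp$. As $\omega$ was arbitrary, $h_0$ is scalar. But then $M=\pm I$, which contradicts $\ker M=\omega^\perp\neq\{0\}$. This completes the proof of Theorem \ref{thm:C}.\qed

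\section*{Concluding remarks}

The shearlet group is not unimodular and so has no lattices, whereas $\SU(d,1)$ has cocompact ones. In Theorem \ref{thm:B} we may take $(g_k)$ to be a finite union of cosets $\Gamma g$ of such a lattice $\Gamma$. This gives frames with the sparsity of curvelets that consist of finitely many orbits of a discrete group.

Two limits of the results should be noted. The constants in Theorem \ref{thm:B} depend on the radius $r_0$. Also, Theorem \ref{thm:C} uses (S2), which says that $K$ contains essentially all coefficients produced by a singularity. It makes no assertion about criteria that test only a thin part of those coefficients.

\end{document}
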